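\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\def\la{\langle}
\def\ra{\rangle}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}

\begin{document}

\begin{center}
{\Large Permanental Dominance for Nilpotent Groups\\[2pt] and Groups of Odd Order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In this paper we prove Lieb's permanental dominance conjecture for all nilpotent permutation groups and all permutation groups of odd order, in every degree and for every character. For these groups we obtain the stronger, permanent-on-top form of the inequality, which is false for the symmetric group. We also reduce the conjecture to the case of immanants for every group which is nilpotent or of odd order modulo its transpositions, and for the wreath products $S_k\wr S_m$ with $k\geq 5m^2$. The proofs rest on a variational notion of overlap between two families of vectors, which allows the inequality to be carried through a wreath product. The conjecture for an arbitrary group is not settled here, and we indicate where the method stops.
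\end{abstract}

\section{Introduction}

In 1918 Schur \cite{Schur} considered, for a subgroup $G$ of the symmetric group $S_n$ and a character $\chi$ of $G$, the function
\begin{equation}
\bar d_\chi(A)=\frac{1}{\chi(1)}\sum_{\sigma\in G}\chi(\sigma)\prod_{i=1}^n a_{i\sigma(i)},
\end{equation}
and showed that it is at least $\det A$ when $A$ is a positive semidefinite Hermitian matrix. In 1966 Lieb \cite{Lieb} conjectured that the permanent is the opposite extreme:
\begin{equation}\label{lieb}
\bar d_\chi(A)\leq \per A
\end{equation}
for all $G$, $\chi$ and all such $A$. The trivial group had been treated by Marcus \cite{Marcus}. Lieb's block inequalities give (\ref{lieb}) for the trivial character of a Young subgroup and of the wreath product $S_k\wr S_2$.

Most of the later work concerns immanants, that is, the case $G=S_n$ (see e.g.\ \cite{JL}, \cite{Heyfron} and the survey \cite{Wanless}). Pate \cite{Pate99} established it for $n\leq 13$, and immanants of arbitrary order are treated in the recent preprint \cite{Imm}. However, (\ref{lieb}) does not pass automatically from a group to its subgroups. The stronger permanent-on-top conjecture of Soules does pass to subgroups, and it holds for $n\leq 3$ \cite{BS}, but Shchesnovich \cite{Shch} disproved it for $n=5$. To our knowledge (\ref{lieb}) has remained open even for $2$-groups. Our aim is to prove it, in the stronger form, for all nilpotent groups and all groups of odd order, and to extend it from immanants to a large class of wreath products.

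Section 2 contains the tensor representation of $\bar d_\chi$ and the expansion underlying Lieb's block inequality. This material is classical. In Section 3 we describe the groups to be considered and state the results. Section 4 introduces the overlap of two families of vectors, and shows that it bounds both the terms of a wreath product from above and the permanent from below. The comparison of these two bounds is a question about weighted matchings (Section 5), which is answered for the groups we need in Section 6. In Section 7 we comment on the cases left open.

\section{Generalized matrix functions}

\subsection{Tensor representation}

We write $A$ as the Gram matrix $a_{ij}=\la v_i,v_j\ra$ of a family $v=(v_1,\dots,v_n)$ of vectors in $V=\CC^D$, the inner product being linear in its second argument, and we put $P(v)=\per A$. All vectors are assumed to be non-zero, since otherwise both sides of (\ref{lieb}) vanish. The letter $v$ also denotes the tensor $v_1\otimes\dots\otimes v_n$. The group $S_n$ acts unitarily on $V^{\otimes n}$ by
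$U_\sigma v=v_{\sigma^{-1}(1)}\otimes\dots\otimes v_{\sigma^{-1}(n)}$, so that
\begin{equation}
\la U_\sigma v,w\ra=\prod_{i=1}^n\la v_i,w_{\sigma(i)}\ra .
\end{equation}

A \emph{state} on $G$ is a function $\varphi(\sigma)=\la e,R(\sigma)e\ra$, where $R$ is a unitary representation of $G$ and $e$ is a unit vector. Equivalently, it is a positive definite function with $\varphi(1)=1$. Normalized characters are states. We set
\begin{equation}
d_\varphi(v)=\sum_{\sigma\in G}\varphi(\sigma)\la U_\sigma v,v\ra .
\end{equation}
The operator $E=|G|^{-1}\sum_{\sigma\in G}R(\sigma)\otimes U_\sigma$ is an orthogonal projection and, with a bar denoting complex conjugation,
\begin{equation}\label{proj}
\sum_{\sigma\in G}\la e',R(\sigma)e\ra\la U_\sigma v,w\ra
=|G|\,\la e'\otimes\bar w,E(e\otimes\bar v)\ra .
\end{equation}
Therefore $d_\varphi(v)\geq 0$. Moreover, if $\varphi$ and $\varphi'$ are the states given by the unit vectors $e$ and $e'$, the Cauchy--Schwarz inequality yields
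\begin{equation}\label{CS}
\Big|\sum_{\sigma\in G}\la e',R(\sigma)e\ra\la U_\sigma v,w\ra\Big|^2\leq d_\varphi(v)\,d_{\varphi'}(w).
\end{equation}

\subsection{Exchanges between two families}

Let $u$ be a family of $k$ vectors and let $\xi_u=\frac1{k!}\sum_{\sigma\in S_k}U_\sigma u$. This symmetric tensor is non-zero, being a product of non-zero linear forms, and $P(u)=k!\,\|\xi_u\|^2$. For $0\leq r\leq k$ we denote by $\rho^{(r)}_u$ the $r$-particle reduced density matrix of $\xi_u/\|\xi_u\|$, normalized to have trace one. The matrix $\rho_u=\rho_u^{(1)}$ is supported on the span of $u$, so its rank is at most $k$.

Let $w$ be a second family, of $l$ vectors, and let $(u,w)$ be the joint family. Then
\begin{equation}\label{exchange}
P(u,w)=P(u)P(w)\sum_{r=0}^{\min(k,l)}\binom kr\binom lr\tr\big(\rho_u^{(r)}\rho_w^{(r)}\big).
\end{equation}
Indeed, $\sum_{\sigma\in S_{k+l}}U_\sigma$ is unchanged by multiplication on either side by elements of $S_k\times S_l$, so that
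\[
P(u,w)=\sum_{\sigma\in S_{k+l}}\la U_\sigma(\xi_u\otimes\xi_w),\xi_u\otimes\xi_w\ra .
\]
The permutations which send exactly $r$ of the first $k$ points to the last $l$ points form a double coset of $S_k\times S_l$, with $k!\,l!\binom kr\binom lr$ elements. The summand is constant on this double coset. Evaluating it on a product of $r$ disjoint transpositions gives $\|\xi_u\|^2\|\xi_w\|^2\tr(\rho_u^{(r)}\rho_w^{(r)})$, which proves (\ref{exchange}).

All the terms in (\ref{exchange}) are non-negative, as was first shown by Lieb \cite{Lieb}. Retaining only $r=0$ gives his inequality
\begin{equation}\label{block}
P(u,w)\geq P(u)P(w).
\end{equation}

\section{The groups and the results}

It is convenient to treat Lieb's inequality and its stronger form together. For subgroups $N\leq G\leq S_n$ we call the pair $(G,N)$ \emph{dominated} if
\begin{equation}\label{dom}
d_\varphi(v)\leq P(v)
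\end{equation}
for every family $v$ and every state $\varphi$ on $G$ which is invariant under conjugation by $N$. By (\ref{proj}), the element
\begin{equation}
\Pi_{G,N}(v)=\frac1{|N|}\sum_{\eta\in N}\sum_{\sigma\in G}\la U_\sigma v,v\ra\,\eta\sigma\eta^{-1}
\end{equation}
of the group $C^*$-algebra is positive. Averaging an arbitrary state over conjugation by $N$, one sees that $(G,N)$ is dominated if and only if $\|\Pi_{G,N}(v)\|\leq P(v)$ for all $v$.

When $N=G$ this element is central, and it acts in the irreducible representation with character $\chi$ as the scalar $\bar d_\chi(A)$. Thus $(G,G)$ is dominated exactly when (\ref{lieb}) holds for all characters of $G$. When $N$ is trivial, domination says that the matrix $\big(\prod_i a_{\sigma(i)\tau(i)}\big)_{\sigma,\tau\in G}$ has no eigenvalue larger than $\per A$. For $G=S_n$ this is the permanent-on-top statement.

We shall use two properties of dominated pairs.
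\begin{itemize}
\item[(D1)] If $(G,N)$ is dominated and $N\leq N'\leq G'\leq G$, then $(G',N')$ is dominated. This is because an $N'$-invariant state on $G'$, extended by zero, is an $N$-invariant state on $G$.
\item[(D2)] Let the dominated pairs $(G_j,N_j)$ act on disjoint sets, and let $v^j$ be the corresponding parts of $v$. For every state $\varphi$ on $\prod_jG_j$ which is invariant under $\prod_jN_j$,
\begin{equation}\label{product}
d_\varphi(v)\leq\Big\|\bigotimes_j\Pi_{G_j,N_j}(v^j)\Big\|\leq\prod_jP(v^j).
\end{equation}
In view of (\ref{block}), the product pair is dominated.
\end{itemize}

Let $\mathcal N$ be the class of finite groups which are the direct product of a $2$-group and a group of odd order. It contains all nilpotent groups and all groups of odd order, and it is closed under taking subgroups and quotients. Our first result is the following.

\begin{theorem}\label{ThA}
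Let $G\leq S_n$ belong to $\mathcal N$. Then $(G,1)$ is dominated. In particular $\bar d_\chi(A)\leq\per A$ for every character $\chi$ of $G$ and every positive semidefinite Hermitian $n\times n$ matrix $A$.
\end{theorem}

For an arbitrary $G\leq S_n$, let $T$ be the normal subgroup generated by the transpositions contained in $G$. We call the orbits of $T$ the \emph{cells} of $G$. The group $T$ is the direct product of the full symmetric groups on the cells, and $G/T$ permutes the cells faithfully.

\begin{theorem}\label{ThB}
Let $G\leq S_n$, and suppose that {\rm(\ref{lieb})} holds for the immanants of order $k$ whenever $k$ is the size of a cell of $G$. Then {\rm(\ref{lieb})} holds for all characters of $G$ in each of the following cases:
\begin{itemize}
\item[{\rm(a)}] $G/T$ belongs to $\mathcal N$;
\item[{\rm(b)}] $G/T$ is solvable and every cell has at least $23$ points;
\item[{\rm(c)}] in each orbit of $G$, the number $m$ of cells and their size $k$ satisfy $k\geq 5m^2$.
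\end{itemize}
\end{theorem}

The hypothesis on immanants is Pate's theorem \cite{Pate99} when $k\leq13$; for general $k$ we refer to \cite{Imm}. Theorem \ref{ThA} does not depend on it.

\section{The variational overlap}

For a positive definite operator $Y$ on $V$ write $Yu=(Yu_1,\dots,Yu_k)$. We define the \emph{overlap} $b(u,w)\geq0$ of two families of $k$ vectors by
\begin{equation}\label{overlap}
b(u,w)^2=\inf_{Y>0}\frac{P(Yu)\,P(Y^{-1}w)}{P(u)\,P(w)} .
\end{equation}
It is symmetric in $u$ and $w$, and the choice $Y=1$ shows that $b(u,w)\leq1$. The definition is modelled on Alberti's variational formula for the transition probability between two density matrices \cite{Alberti}. The point is that replacing $(u,w)$ by $(Yu,Y^{-1}w)$ changes the Gram matrices of the two families, but not the inner products between them.

A non-zero overlap forces a gain in Lieb's inequality.

\begin{lemma}\label{gain}
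For any two families $u,w$ of $k$ vectors,
\begin{equation}
P(u,w)\geq P(u)P(w)\big(1+k\,b(u,w)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=Y^{2k}$ and let $Z_a$ denote $Z$ acting on the $a$-th factor of $V^{\otimes k}$. These operators commute, so the arithmetic-geometric mean inequality gives $(Y^2)^{\otimes k}\leq\frac1k\sum_aZ_a$. Hence
\begin{equation}
\frac{P(Yu)}{P(u)}=\frac{\la\xi_u,(Y^2)^{\otimes k}\xi_u\ra}{\|\xi_u\|^2}\leq\tr(\rho_uZ),
\end{equation}
and in the same way $P(Y^{-1}w)/P(w)\leq\tr(\rho_wZ^{-1})$. We choose $Z=\rho_w+\varepsilon$ with $\varepsilon>0$. Then $\tr(\rho_wZ^{-1})$ is at most the rank of $\rho_w$, and therefore at most $k$. Letting $\varepsilon\to0$ we obtain
\[
b(u,w)^2\leq k\tr(\rho_u\rho_w).
\]
The terms $r=0$ and $r=1$ of the sum in (\ref{exchange}) add up to $1+k^2\tr(\rho_u\rho_w)$, and the lemma follows.
\end{proof}

We now turn to the upper bound. Let $K\leq S_k$ and $H\leq S_m$. The wreath product $K\wr H$ acts on the pairs $(i,a)$ with $1\leq i\leq m$ and $1\leq a\leq k$. Each of its elements is uniquely of the form $\pi\kappa$, where $\kappa\in K^m$ acts within the $m$ blocks and $\pi\in H$ acts by $(i,a)\mapsto(\pi(i),a)$. A family $v$ of $km$ vectors splits into blocks $v^1,\dots,v^m$. We put
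\begin{equation}\label{weight}
b_{ij}=b(v^i,v^j),\qquad x(\pi)=\prod_{i:\,\pi(i)\neq i}b_{i\pi(i)} .
\end{equation}

\begin{lemma}\label{upper}
Suppose that $(K,N)$ is dominated. For every $N^m$-invariant state $\varphi$ on $K\wr H$,
\begin{equation}
d_\varphi(v)\leq\prod_{i=1}^mP(v^i)\sum_{\pi\in H}x(\pi).
\end{equation}
\end{lemma}

\begin{proof}
Write $\varphi(\sigma)=\la e,R(\sigma)e\ra$ and fix $\pi\in H$. Let $e'=R(\pi)^{-1}e$ and $w=U_\pi^{-1}v$, so that $w^i=v^{\pi(i)}$. The coset $\pi K^m$ contributes to $d_\varphi(v)$ the amount
\begin{equation}
S_\pi=\sum_{\kappa\in K^m}\la e',R(\kappa)e\ra\la U_\kappa v,w\ra .
\end{equation}
Since $\kappa$ preserves the blocks, $\la U_\kappa v,w\ra$ involves only inner products between $v^i$ and $w^i$. So $S_\pi$ is unchanged when $v^i$ is replaced by $Y_iv^i$ and $w^i$ by $Y_i^{-1}w^i$, for any positive definite $Y_1,\dots,Y_m$.

We make this replacement and then apply (\ref{CS}) to the group $K^m$. The two states which appear are $\kappa\mapsto\varphi(\kappa)$ and $\kappa\mapsto\varphi(\pi\kappa\pi^{-1})$. Both are $N^m$-invariant, because $\pi$ normalizes $N^m$. Thus (\ref{product}) gives
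\begin{equation}
|S_\pi|^2\leq\prod_{i=1}^mP(Y_iv^i)\,P(Y_i^{-1}v^{\pi(i)}).
\end{equation}
Take $Y_i=1$ when $\pi(i)=i$ and take the infimum over each of the other $Y_i$. This gives $|S_\pi|\leq x(\pi)\prod_iP(v^i)$, and it remains to sum over $\pi$.
\end{proof}

\section{The matching argument}

Let $b_{ij}=b_{ji}\in[0,1]$ be arbitrary weights on the edges of the complete graph on $m$ points, and define $x(\pi)$ as in (\ref{weight}). Put
\begin{equation}
W_k(b)=\max_M\prod_{\{i,j\}\in M}(1+kb_{ij}^2),
\end{equation}
where $M$ runs over all matchings. We call $H\leq S_m$ \emph{$k$-admissible} if
\begin{equation}\label{adm}
\sum_{\pi\in H}x(\pi)\leq W_k(b)
\end{equation}
for all such weights. This property passes to subgroups of $H$ and to larger values of $k$.

\begin{proposition}\label{wreath}
Let $(K,N)$ be dominated, with $K\leq S_k$, and let $H\leq S_m$ be $k$-admissible. Then $(K\wr H,N^m)$ is dominated.
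\end{proposition}

\begin{proof}
Group the blocks $v^i$ into pairs and singletons according to an optimal matching for the weights (\ref{weight}). By (\ref{block}) and Lemma \ref{gain} we have $P(v)\geq W_k(b)\prod_iP(v^i)$. The result now follows from Lemma \ref{upper} and (\ref{adm}).
\end{proof}

To verify (\ref{adm}) we look for matchings inside the cycles of $\pi$. Let $C$ be a cycle of length $\ell\geq2$. We claim that there is a matching $M_C$ of $\lfloor\ell/2\rfloor$ edges of $C$ with
\begin{equation}\label{MC}
\prod_{\{i,j\}\in M_C}b_{ij}^2\geq x(C).
\end{equation}
For $\ell=2$ this is an equality. For even $\ell\geq4$ we take the better of the two alternating matchings. For odd $\ell$ we first discard one edge, whose weight is at most one, and take the better of the two alternating matchings of the remaining path.

If $y_j\in[0,1]$ and $\gamma_j\geq1$, then expanding the product shows that
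\begin{equation}\label{expand}
\prod_j\big(1+(\gamma_j-1)y_j\big)\geq1+\Big(\prod_j\gamma_j-1\Big)\prod_jy_j .
\end{equation}
Let $s(\pi)$ be the number of points moved by $\pi$, and let $\nu(\pi)$ be the sum of $\lfloor\ell/2\rfloor$ over the cycle lengths $\ell$ of $\pi$. Note that $\nu(\pi)\geq s(\pi)/3$. From (\ref{MC}) and (\ref{expand}) we get
\begin{equation}\label{single}
W_k(b)-1\geq\big((1+k)^{\nu(\pi)}-1\big)\,x(\pi).
\end{equation}
Summing over $\pi\neq1$, we conclude that $H$ is $k$-admissible whenever
\begin{equation}\label{criterion}
|H|\leq(1+k)^{\nu(\pi)}\quad\text{for all }\pi\in H,\ \pi\neq1 .
\end{equation}

Finally, we recall that every non-trivial transitive group $H$ is, after relabelling the points, a subgroup of an iterated wreath product
\begin{equation}\label{tower}
H_1\wr H_2\wr\dots\wr H_r ,
\end{equation}
in which each $H_j$ is primitive, of degree at least two, and a quotient of a subgroup of $H$ (see e.g.\ \cite{DM}). The wreath product of permutation groups is associative. Hence Proposition \ref{wreath} can be applied to one factor at a time, and only primitive groups need to be examined.

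\section{Proofs}

We begin with the primitive groups of odd order. We use the following known facts.
\begin{enumerate}
\item Every group of odd order is solvable \cite{FT}.
\item A primitive solvable group of degree $m$ is a group of affine maps $\FF_p^d\rtimes H_0$, where $m=p^d$ and $H_0\leq GL_d(p)$ is irreducible \cite{DM}. In particular a non-identity element fixes at most $m/p$ points.
\item The order of a primitive solvable group of degree $m$ is at most $24^{-1/3}m^{13/4}$ \cite{Palfy}, \cite{Wolf}.
\end{enumerate}
Let $F_{21}$ and $F_{55}$ be the groups of maps $t\mapsto at+c$ of $\FF_7$ and $\FF_{11}$ respectively, with $a$ a non-zero square.

\begin{lemma}\label{orders}
Let $H$ be a primitive group of odd order other than $A_3$, $F_{21}$ and $F_{55}$. Then $|H|\leq2^{s(\pi)/2}$ for all $\pi\in H$, $\pi\neq1$.
\end{lemma}

\begin{proof}
The degree $m=p^d$ divides $|H|$, so $p$ is odd and $s(\pi)\geq m-m/p\geq2m/3$.

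Suppose first that $d=1$, so that $|H|=pr$ with $r$ an odd divisor of $p-1$. If $r=1$, then $p\geq5$, $s(\pi)=p$ and $p\leq2^{p/2}$. If $r>1$, the primes $7$ and $11$ give the excluded groups. For $p=13$ we have $|H|=39\leq2^6$, and for $p\geq17$ we have $|H|\leq p(p-1)/2\leq2^{(p-1)/2}$.

Now let $d\geq2$. If $m\geq81$, then $|H|\leq m^{13/4}\leq2^{m/3}$. There remain $m=9,25,27,49$, for which the odd part of $|GL_d(p)|$ is $3,15,351,63$ respectively. An irreducible subgroup of $GL_d(p)$ has no non-trivial normal $p$-subgroup, and this rules out $m=9$. For $m=25$ we have $|H|\leq375\leq2^{10}$, and for $m=49$ we have $|H|\leq3087\leq2^{21}$.

For $m=27$, a minimal normal subgroup of $H_0$ must have order $13$. So $H_0$ lies in its normalizer, which is the group of the $78$ maps $t\mapsto ct^{3^j}$ of $\FF_{27}$. Apart from the identity, each of these maps has at most three fixed points. Hence $s(\pi)\geq24$, while $|H|\leq27\cdot39\leq2^{12}$.
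\end{proof}

\begin{lemma}\label{admissible}
\emph{(i)} Every primitive group in $\mathcal N$ is $2$-admissible.

\emph{(ii)} Every primitive solvable group is $23$-admissible.

\emph{(iii)} The group $S_m$ is $k$-admissible for $k\geq5m^2$.
\end{lemma}

\begin{proof}
(i) A group in $\mathcal N$ of even order has a normal subgroup of order two. If the group is primitive, this subgroup is transitive. The group is then $S_2$, which satisfies (\ref{criterion}). For the groups covered by Lemma \ref{orders}, (\ref{criterion}) follows from
\[
3^{\nu(\pi)}\geq3^{s(\pi)/3}\geq2^{s(\pi)/2}.
\]
It also holds for $A_3$, where $\nu(\pi)=1$, and for $F_{55}$, where $\nu(\pi)\geq4$.

The non-identity elements of $F_{21}$ are six $7$-cycles and, for each $t\in\FF_7$, two mutually inverse elements of order three which fix $t$. Let $x_t$ be the common weight of these two elements. It is the product of the weights of the edges of two triangles. These are $\{1,2,4\}$ and $\{3,5,6\}$ for $t=0$, and $\{2,3,5\}$ and $\{0,4,6\}$ for $t=1$. The twelve edges of these four triangles, counted with multiplicity, split into the matchings
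\[
\{35,24,06\},\qquad\{35,12,46\},\qquad\{56,23,14\},\qquad\{36,25,04\}.
\]
One of the four therefore has $\prod b_{ij}^2\geq(x_0x_1)^{1/2}$, and (\ref{expand}) gives
\[
W_2(b)-1\geq26\min(x_0,x_1).
\]
Since $F_{21}$ is transitive on unordered pairs of points, the same holds for any two of the $x_t$. By (\ref{single}) we also have $W_2(b)-1\geq26\,x(\pi)$ for the $7$-cycles, and $W_2(b)-1\geq8\max_tx_t$. Thus
\[
\sum_{\pi\neq1}x(\pi)\leq\Big(\frac{18}{26}+\frac28\Big)\big(W_2(b)-1\big)\leq W_2(b)-1 .
\]

(ii) We check (\ref{criterion}). For degree $m\leq4$ it holds because $|H|\leq24$. Let $m=p^d\geq5$ and $\pi\neq1$. If $p$ is odd, then $\nu(\pi)\geq s(\pi)/3\geq2m/9$. If $p=2$, then either $s(\pi)\geq3m/4$, or $\pi$ fixes an affine hyperplane pointwise and is an involution; in both cases $\nu(\pi)\geq m/4$. So $\nu(\pi)\geq2m/9$ always, and in particular $\nu(\pi)\geq2$. It remains to observe that $24^{-1/3}m^{13/4}$ is at most $24^2$ for $m\leq9$, and at most $24^{2m/9}$ for $m\geq9$.

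(iii) For $I\subset\{1,\dots,m\}$ let $Z(I)$ be the sum of $x(\pi)$ over all permutations of $I$, and let $W(I)$ be the maximum defining $W_k(b)$, restricted to matchings within $I$. For disjoint sets we have $W(I\cup I')\geq W(I)W(I')$. We prove that $Z(I)\leq W(I)$ by induction on $|I|$, the case $|I|\leq1$ being trivial.

Let $\{i,j\}$ be an edge of largest weight in $I$, and put $\theta=kb_{ij}^2/(1+kb_{ij}^2)$. Then
\[
W(I\setminus\{i,j\})\leq(1-\theta)W(I).
\]
For a cycle $C$ in $I$ of length $2h$ or $2h+1$, with $h\geq1$, we write $W(C)$ for the value of $W$ on its set of points. By (\ref{MC}),
\[
\frac{x(C)}{W(C)}\leq\prod_{e\in M_C}\frac{b_e^2}{1+kb_e^2}\leq\theta k^{-h}.
\]
There are at most $m^{\ell-1}$ cycles of length $\ell$ through a given point. So the sum of $x(C)/W(C)$ over the non-trivial cycles through that point is at most
\[
\theta\sum_{h\geq1}\frac{m^{2h-1}+m^{2h}}{k^h}\leq\frac\theta4\Big(1+\frac1m\Big)\leq\frac{3\theta}8 .
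\]
Now classify the permutations of $I$ by their non-trivial cycles meeting $\{i,j\}$, of which there are at most two, and apply the induction hypothesis to the remaining points. This gives
\[
Z(I)\leq W(I)\Big(1-\theta+2\cdot\frac{3\theta}8+\frac{9\theta^2}{64}\Big)\leq W(I).\qedhere
\]
\end{proof}

Lemma \ref{admissible} does not cover the innermost factor of (\ref{tower}), which acts on blocks of size one. In fact $A_3$ is not $1$-admissible. For this factor we use triples of vectors as well as pairs.

\begin{lemma}\label{cycles}
Let $v_1,\dots,v_\ell$ be unit vectors, with $\ell\geq3$ odd, and let $x=\prod_{i=1}^{\ell}|\la v_i,v_{i+1}\ra|$, where $v_{\ell+1}=v_1$. Then $P(v)\geq1+(\gamma_\ell-1)x$, where
\begin{equation}
\gamma_3=5,\qquad\gamma_\ell=3+\tfrac{24}5\big(2^{(\ell-3)/2}-1\big)\quad\text{for }\ell\geq5 .
\end{equation}
\end{lemma}

\begin{proof}
Consider first three unit vectors. Let $\alpha=\la v_1,v_2\ra$, $\beta=\la v_2,v_3\ra$, $\delta=\la v_3,v_1\ra$ and $q=|\alpha|^2+|\beta|^2+|\delta|^2$. Their Gram matrix has permanent
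\[
P_3=1+q+2\,\mathrm{Re}(\alpha\beta\delta)
\]
and determinant $P_3-2q$. Hence $P_3\geq2q$.

When $\ell=3$ we have $q\geq3x^{2/3}$. If $x\leq1/8$, then $P_3\geq1+q-2x\geq1+4x$. If $x\geq1/8$, then $P_3\geq6x^{2/3}\geq1+4x$, where the last inequality follows by concavity from its validity at $x=1/8$ and $x=1$.

For longer cycles we need two bounds in terms of $y=|\alpha\beta|$ alone:
\begin{equation}\label{triple}
P_3\geq1+2y^{3/2},\qquad P_3\geq\tfrac{24}5\,y^{3/2}.
\end{equation}
We have $P_3\geq1+2y+|\delta|^2-2y|\delta|\geq1+2y-y^2$, which gives the first bound for $y\leq1/2$. For $y\geq1/2$ it follows from $P_3\geq2q\geq4y\geq1+2y$. Also
\[
P_3=6\|\xi_v\|^2\geq6\,|\la v_2^{\otimes3},\xi_v\ra|^2=6y^2 .
\]
Together with $P_3\geq4y$ this gives $P_3\geq\sqrt{24}\,y^{3/2}$, and hence the second bound.

Let $\ell=3+2h$ with $h\geq1$. Divide the cycle into one consecutive triple and $h$ consecutive pairs. Let $y$ refer to the triple, and let $z$ be the product of $|\la v_i,v_{i+1}\ra|^2$ over the pairs. The product of $y^{3/2}z$ over the $\ell$ rotations of this division is $x^\ell$. We may therefore choose a rotation with $y^{3/2}z\geq x$. By (\ref{block}), (\ref{expand}) and (\ref{triple}),
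\[
P(v)\geq P_3\big(1+(2^h-1)z\big)\geq1+2y^{3/2}+\tfrac{24}5(2^h-1)y^{3/2}z\geq1+(\gamma_\ell-1)x .\qedhere
\]
\end{proof}

\begin{lemma}\label{base}
If $H$ is a primitive group in $\mathcal N$, then $(H,1)$ is dominated.
\end{lemma}

\begin{proof}
By homogeneity we may take the $v_i$ to be unit vectors. Since states are bounded by one, it is enough to prove that
\begin{equation}\label{absolute}
\sum_{\sigma\in H,\ \sigma\neq1}|\la U_\sigma v,v\ra|\leq P(v)-1 .
\end{equation}
For $H=S_2$ this is an equality, so let $H$ have odd order. For $\sigma\neq1$ let $\gamma(\sigma)$ be the product of $\gamma_\ell$ over the lengths $\ell$ of the non-trivial cycles of $\sigma$, all of which are odd. Lemma \ref{cycles}, (\ref{block}) and (\ref{expand}) give
\[
P(v)-1\geq(\gamma(\sigma)-1)\,|\la U_\sigma v,v\ra| .
\]
So (\ref{absolute}) holds if $\sum_{\sigma\neq1}(\gamma(\sigma)-1)^{-1}\leq1$, and in particular if $\gamma(\sigma)\geq|H|$ for all $\sigma\neq1$.

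Since $\gamma_\ell\geq2^{\ell/2}$, this settles the groups covered by Lemma \ref{orders}. For $A_3$ we have $\gamma(\sigma)=5$. For $F_{55}$, $\gamma(\sigma)$ is either $\gamma_5^2=(39/5)^2>55$ or $\gamma_{11}=75$. For $F_{21}$ we have $\gamma_3^2=25$ and $\gamma_7=87/5$, and the sum equals $\frac{14}{24}+\frac{30}{82}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
The group $G$ is a subgroup of the direct product of the groups it induces on its orbits, and these belong to $\mathcal N$. By (D1) and (D2) we may assume that $G$ is transitive and non-trivial. We embed it in an iterated wreath product (\ref{tower}), whose factors $H_j$ are primitive groups in $\mathcal N$.

By Lemma \ref{base}, $(H_1,1)$ is dominated. Each subsequent factor acts on blocks of size at least two, and it is $2$-admissible by Lemma \ref{admissible}(i). Repeated use of Proposition \ref{wreath} shows that $(H_1\wr\dots\wr H_r,1)$ is dominated. By (D1), so is $(G,1)$.
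\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
An orbit of $G$ consists of $m$ cells of a common size $k$. The group induced on this orbit contains $S_k^m$. It is therefore equal to $S_k\wr H$, where $H\leq S_m$ is a transitive quotient of $G/T$. We claim that $(S_k\wr H,S_k^m)$ is dominated.

By hypothesis $(S_k,S_k)$ is dominated, which settles the case $m=1$. In case (c) the claim follows from Proposition \ref{wreath} and Lemma \ref{admissible}(iii). In case (a) with $k=1$ it is Theorem \ref{ThA}. In the remaining cases we embed $H$ in (\ref{tower}). By Lemma \ref{admissible}(i) or (ii), each $H_j$ is $k'$-admissible for all $k'\geq k$. Repeated use of Proposition \ref{wreath} shows that $(S_k\wr H_1\wr\dots\wr H_r,S_k^m)$ is dominated, and the claim follows from (D1).

Now $G$ lies in the direct product of the groups $S_k\wr H$ over its orbits, and the product of the subgroups $S_k^m$ is $T\leq G$. By (D2) and (D1), $(G,G)$ is dominated.
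\end{proof}

\section{Concluding remarks}

The same argument reduces the case of all solvable groups to finitely many groups. In the proof of Lemma \ref{admissible}(ii) we saw that $\nu(\pi)\geq2m/9$ in a primitive solvable group of degree $m\geq5$. Since $2^{2m/9}\geq m^{13/4}$ for $m\geq100$, such a group is $k$-admissible as soon as $k\geq23$ or $m\geq100$. It follows that if $(G,1)$ is dominated for every solvable $G$ of degree at most $22\cdot99$, then it is dominated for every solvable $G$. We have not verified this finite list, which includes the permanent-on-top inequality for $S_4$.

For Lieb's conjecture in full, the first groups beyond our reach are the wreath products $S_k\wr S_m$ with $m$ large compared with $k$. For their trivial character, (\ref{lieb}) is Marcus's conjecture on the permanent of the matrix of block permanents (see \cite{Lieb}, \cite{Wanless}). Matchings cannot suffice here, since $W_k(b)\leq(1+k)^{m/2}$ while the left side of (\ref{adm}) can equal $m!$. Nor can Lemma \ref{gain} be improved for $k=2$: it is an equality when $u$ and $w$ are two orthonormal bases of a real plane at an angle $\pi/4$. Lemma \ref{upper} holds for every $H$, however, so a lower bound for $P(v)$ which takes account of all the overlaps $b_{ij}$ simultaneously would extend the present results further.

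\end{document}
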